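# A short proof of the Linial–Peled lower bound on the number of hypertrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Linial–Peled lower bound on the number of $d$-dimensional hypertrees, with the same constant. The original proof rests on the phase transition of the Linial–Meshulam complex, which is proved using local weak limits and spectral theory. We replace that theory by one inequality between expected ranks, proved by symmetry and a union bound. The argument works over every field.

## 1. Introduction

Fix $d\ge2$ and a field $K$, and put
$$k=d+1,\qquad N=\binom{n-1}{d}.$$
A *hypertree over $K$* is a $d$-complex $T$ on $[n]$ with full $(d-1)$-skeleton and $H_d(T;K)=H_{d-1}(T;K)=0$. Let $\mathcal T_n$ be the set of these complexes. Let $t^*$ be the unique root in $(0,1)$ of
$$\psi(t)=k(1-t)+(1+dt)\ln t,$$
and set
$$\alpha_d=\frac1k\int_0^{t^*}\frac{\bigl(1-(1-t)^k\bigr)\,\ln\bigl(1-(1-t)^k\bigr)\,(1-t+dt\ln t)}{t(1-t)^k}\,\mathrm dt .$$

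**Theorem.** *For every $d\ge2$ and every field $K$,*
$$|\mathcal T_n|\ \ge\ \left((1-o(1))\,\frac{e^{1+\alpha_d}}{d+1}\,n\right)^{\binom{n-1}{d}}.$$

**Previous work.** For $K=\mathbb Q$, Kalai [1] showed that $(n/k)^N\le|\mathcal T_n|\le(en/k)^N$. The case $K=\mathbb Q$ of the Theorem is the main result of Linial and Peled [2, Theorem 1.4], and theirs is the only proof I know of.

They estimate the entropy of the random greedy hypertree, in four separate ranges, using the rank and shadow theorems for the Linial–Meshulam complex [3]. Most of the difficulty lies in those theorems. Their proofs use local weak convergence to a Poisson tree, spectral measures of unbounded self-adjoint operators, a resolvent recursion and a distributional fixed-point equation.

The entropy of the determinantal hypertree [4, 5] gives another lower bound, in terms of a spectral integral on an infinite tree. That work also relies on local limits and spectral theory.

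**What is new.** The proof below uses no branching process, local limit or spectral theory. It quotes nothing from [2] or [3]. We add to a random complex some random $(d-1)$-faces, called *pins*, and proceed as follows.

- If a random pin fails to raise the rank with probability $a$, then a random $d$-face fails with probability at most $a^k+o(1)$ (Lemma 1). This is the main new step.
- This inequality alone gives a lower bound on the expected rank (Lemma 2).
- A lower bound on the expected rank suffices for the count (Section 6). We need no matching upper bound, no formula for the shadow, and no division into ranges.

The field plays no role in the argument. To my knowledge, the Theorem is new in positive characteristic.

**Credit.** The greedy process, its entropy bound and inequality (1) below come from [2]. Pinning goes back to Montanari [6] and was applied to ranks of sparse random matrices in [7, 8]. The telescoping in Lemma 1 is that of the usual counting lemma for quasirandom hypergraphs. Lemma 2 is a comparison argument of Hopf–Lax type, in the spirit of Mourrat's approach to mean-field models [9].

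Beyond textbook facts, we use only McDiarmid's inequality [10]. If $f$ is a function of $L$ independent random variables, and changing any one of them changes $f$ by at most $c$, then
$$\mathbb P(f\le\mathbb Ef-\lambda)\le\exp\bigl(-2\lambda^2/(c^2L)\bigr)\qquad(\lambda>0).$$

## 2. Set-up

Call the $k$-subsets of $[n]$ *faces* and the $d$-subsets *ridges*. There are $m=nN/k$ faces and $M=(1+o(1))N$ ridges. We work in the $K$-vector space whose basis is the set of ridges. The boundary $\partial\sigma$ of a face is the usual signed sum of its $k$ ridges.

The $N$ faces containing a vertex $v$ have independent boundaries, since each has its own ridge avoiding $v$. These boundaries span all the others, since $\partial\partial(\sigma\cup v)=0$. So a hypertree is just a set of $N$ faces with independent boundaries.

For a subspace $W$, let $q(W)$ be the fraction of faces $\sigma$ with $\partial\sigma\notin W$. At most $\dim W$ of the faces containing $v$ have their boundary in $W$. Averaging over $v$ gives
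$$q(W)\ge1-\dim W/N. \tag{1}$$

Draw faces $\sigma_1,\sigma_2,\dots$ and ridges $\rho_1,\rho_2,\dots$ (the *pins*), all independently and uniformly. For $x,h\ge0$ put
$$W(x,h)=\operatorname{span}\{\partial\sigma_i,\ \rho_j:\ i\le xN,\ j\le hN\},\qquad R_n(x,h)=\frac1N\,\mathbb E\dim W(x,h).$$
A permutation of $[n]$ acts linearly, permuting ridges and boundaries up to sign. Hence the joint law of these spans is invariant under relabelling the vertices. We call this *symmetry*.

It suffices to show that every sequence of values $n\to\infty$ has a subsequence along which the Theorem holds. We have $R_n(0,0)=0$ and
$$|R_n(x,h)-R_n(x',h')|\le|x-x'|+|h-h'|+2/N.$$
By a diagonal argument, we may therefore assume that $R_n$ converges pointwise to a function $R$. This limit is nondecreasing and $1$-Lipschitz in each variable. Counting distinct pins gives
$$R(0,h)=1-e^{-h}. \tag{2}$$

## 3. Faces versus pins

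**Lemma 1.** *Let $0<\delta\le x$ and $h\ge0$. Define $a\in[0,1]$ by*
$$R(x,h+\delta)-R(x,h)=\delta(1-a).$$
*Then*
$$R(x,h)-R(x-\delta,h)\ge\delta(1-a^k).$$

*Proof.* Write $W=W(x,h)$. Each of the $\delta N+O(1)$ faces added in passing from $W(x-\delta,h)$ to $W$ raises the dimension with probability at least $\mathbb E\,q(W)$, because $q$ decreases as the span grows. So it suffices to prove
$$\mathbb E\,\#\{\sigma:\partial\sigma\in W\}\le(a^k+o(1))\,m. \tag{3}$$

Fix a set $U$ of $\lfloor\sqrt n\rfloor$ vertices. Let $Z$ be the span of the ridges that meet $U$, so $\dim Z=o(N)$. Call a ridge *frozen* if it lies in $W+Z$, and let $F$ be the set of frozen ridges.

*Step 1: in expectation, only $o(m)$ faces with boundary in $W$ have an unfrozen ridge.*

Fix a ridge $\tau$ and a vertex $w\notin\tau$. Suppose that $\partial(\tau\cup w)\in W$ and $\tau\notin F$. Then $\tau$ avoids $U$. Moreover, $\partial(\tau\cup v)\notin W$ for every $v\in U$, because $\partial(\tau\cup v)\equiv\pm\tau$ modulo $Z$.

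Thus $w\notin U$, and $w$ is the only $v\in U\cup\{w\}$ with $\partial(\tau\cup v)\in W$. By symmetry this has probability at most $1/(|U|+1)$. Sum over the $km$ pairs $(\tau,w)$.

*Step 2: each fixed set $A$ of ridges satisfies*
$$|A\cap F|\le a|A|+o(N) \tag{4}$$
*except with probability $\exp(-\Omega(N/\sqrt n))$. Both estimates are uniform in $A$.*

Consider the $\delta N+O(1)$ pins added in passing from $W$ to $W(x,h+\delta)$. Add to $W$ only those that belong to $A$. Let $f$ be the expected gain in dimension, conditional on $W$. The frozen pins together contribute at most $\dim Z$, and every other pin contributes at most $1$. Hence
$$f\le\delta|A\setminus F|+o(N).$$

Now add all the new pins in order, and call a pin *useful* if it raises the dimension. The useful pins are linearly independent modulo $W$, and their expected number is $\delta(1-a)N+o(N)$. By symmetry, every ridge is equally likely to occur as a useful pin. Counting the useful pins in $A$ gives
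$$\mathbb Ef\ge\delta(1-a)|A|-o(N).$$

Finally, $f$ is a function of the at most $(x+h)N$ independent samples that generate $W$, and changing one sample changes $f$ by at most $2$. By McDiarmid's inequality, $f\ge\mathbb Ef-Nn^{-1/4}$ except with probability $\exp(-\Omega(N/\sqrt n))$. When this holds, $|A\setminus F|\ge(1-a)|A|-o(N)$, which is (4).

*Step 3: with probability $1-o(1)$, at most $(a^k+o(1))m$ faces have all their ridges frozen.*

Write a face as $\sigma=\{v_1<\dots<v_k\}$. Let $S_i$ be the set of faces for which $\sigma\setminus v_1,\dots,\sigma\setminus v_i$ are frozen, so $|S_0|=m$. For $1\le i\le k$ and $v\in[n]$, put
$$A_{i,v}=\{\sigma\setminus v:\ \sigma\in S_{i-1},\ v_i=v\}.$$
Then
$$|S_{i-1}|=\sum_v|A_{i,v}|,\qquad |S_i|=\sum_v|A_{i,v}\cap F|.$$

The ridges $\sigma\setminus v_1,\dots,\sigma\setminus v_{i-1}$ all contain $v_i$. So $A_{i,v}$ is determined by $i$, $v$ and the set of frozen ridges *that contain $v$*. It therefore belongs to a deterministic family of at most
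$$kn\,2^{\binom{n-1}{d-1}}=\exp(O(N/n))$$
sets. By a union bound, with probability $1-o(1)$ inequality (4) holds for every set in this family. In that case $|S_i|\le a|S_{i-1}|+o(nN)$ for each $i$, and so $|S_k|\le(a^k+o(1))m$.

Steps 1 and 3 give (3). ∎

## 4. The expected rank

With the convention $0\ln0=0$, define
$$\varphi_x(t)=1-t+t\ln t+x\bigl(1-(1-t)^k\bigr),\qquad r(x)=\min_{0\le t\le1}\varphi_x(t).$$

**Lemma 2.** *For every $X>0$ we have $R(X,0)\ge r(X)$.*

Informally, Lemma 1 says that $\partial R/\partial x\ge1-(1-\partial R/\partial h)^k$. We use this to trade all the faces for pins, where (2) applies. The function $G$ below is the cost of the trade.

*Proof.* For $u>0$ and $h\ge0$, let
$$G(u,h)=\max_{b\ge0}\,\bigl[u(1-b^k)-h(1-b)\bigr]. \tag{5}$$
The maximum is attained at $b=(h/(ku))^{1/d}$ and equals $u-h+dub^k$. With this $b$,
$$\partial G/\partial u=1-b^k,\qquad\partial G/\partial h=b-1,$$
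where the second derivative is one-sided at $h=0$.

Fix $0<\varepsilon<X$ and consider the continuous function
$$\Phi(x,h)=R(x,h)+G(X-x,h)+\varepsilon x\qquad(0\le x\le X-\varepsilon,\ h\ge0).$$
Taking $b=2$ in (5) shows that $\Phi\ge h-2^kX$. So $\Phi$ attains its minimum, say at $(x,h)$.

Suppose $x>0$, and let $b$ be the maximizer for $G(X-x,h)$. As $\delta\downarrow0$, the inequalities $\Phi(x,h+\delta)\ge\Phi(x,h)$ and $\Phi(x-\delta,h)\ge\Phi(x,h)$ give, respectively,
$$\frac{R(x,h+\delta)-R(x,h)}\delta\ge1-b-o(1),\qquad \frac{R(x,h)-R(x-\delta,h)}\delta\le1-b^k-\varepsilon+o(1).$$
By Lemma 1, the first inequality forces the second quotient to be at least $1-b^k-o(1)$. This is a contradiction.

Hence $x=0$. Put $t=e^{-h}$, use (2), and take $b=1-t$ in (5). This gives $\min\Phi\ge\varphi_X(t)\ge r(X)$. Therefore
$$r(X)\le\Phi(X-\varepsilon,0)\le R(X,0)+\varepsilon+\varepsilon X.$$
Let $\varepsilon\to0$. ∎

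## 5. The constant

The next lemma is pure calculus. It identifies $-\alpha_d$ as the entropy of the density $r'$.

**Lemma 3.** *The derivative $s=r'$, defined almost everywhere, is a nonincreasing probability density on $[0,\infty)$. It satisfies*
$$e^{-kx}\le s(x)\le1,\qquad\int_x^\infty s=1-r(x),\qquad\int_0^\infty s\ln s=\alpha_d.$$

*Proof.* As a minimum of affine functions with slopes in $[0,1]$, the function $r$ is concave and Lipschitz. Wherever it is differentiable, $s(x)=1-(1-t)^k$ for any minimizer $t$ of $\varphi_x$.

Since $\varphi_x'(t)=\ln t+kx(1-t)^d$ is negative near $0$, a minimizer either equals $1$ or lies in $(0,1)$ and solves
$$x=\xi(t):=\frac{-\ln t}{k(1-t)^d}.$$
In both cases $s(x)\ge t\ge e^{-kx}$. Put $g(t)=1-t+dt\ln t$. Direct computation gives
$$\varphi_{\xi(t)}(t)-\varphi_{\xi(t)}(1)=\frac{\psi(t)}k,\qquad\psi'(t)=\frac{g(t)}t,\qquad\xi'(t)=-\frac{g(t)}{kt(1-t)^k}. \tag{6}$$

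The function $g$ is strictly convex, with $g(0)=1$, $g(1)=0$ and $g'(1)=d-1>0$. So it changes sign exactly once in $(0,1)$. Thus $\psi$ first increases from $-\infty$ and then decreases to $\psi(1)=0$. It follows that $\psi<0$ on $(0,t^*)$, that $\psi>0$ on $(t^*,1)$, and that $g>0$ on $(0,t^*]$. In particular, on $(0,t^*]$ the function $\xi$ decreases from $\infty$ to $x^*:=\xi(t^*)$.

By the first identity in (6), the minimizer is $t=1$ when $x<x^*$. When $x>x^*$, it is the unique $t<t^*$ with $\xi(t)=x$. As $x\to\infty$ we have $t\to0$ and $xt\to0$, so $r(x)\to1$. Since also $r(0)=0$, the function $s$ is a probability density with the stated tails.

Finally, $s=1$ on $(0,x^*)$, and the substitution $x=\xi(t)$ turns $\int_{x^*}^\infty s\ln s$ into the integral defining $\alpha_d$. ∎

## 6. Proof of the Theorem

From now on we use no pins. Let $W_i=\operatorname{span}\{\partial\sigma_1,\dots,\partial\sigma_i\}$, and put
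$$Q_i=q(W_i),\qquad p_n(x)=\mathbb E\,Q_{\lfloor xN\rfloor}.$$
The expected deficit $D_i=N-\mathbb E\dim W_i$ satisfies $D_i-D_{i+1}=\mathbb EQ_i\ge D_i/N$, by (1). Hence $D_i\le Ne^{-i/N}$. So $p_n$ is a probability density on $[0,\infty)$, and
$$\int_x^\infty p_n\ \le\ 1-R_n(x,0)\ \le\ e^{1-x}. \tag{7}$$

**The greedy hypertree.** Keep each sampled face that raises the dimension. Almost surely this produces an ordered hypertree, and there are $N!\,|\mathcal T_n|$ of those. Given the faces kept so far, with boundary span $W$, the next kept face is uniform among $m\,q(W)$ faces. Entropy is at most the logarithm of the number of outcomes, so the chain rule gives
$$\ln\bigl(N!\,|\mathcal T_n|\bigr)\ \ge\ N\ln m+\mathbb E\sum_{i:\ \sigma_{i+1}\text{ is kept}}\ln Q_i\ =\ N\ln m+\sum_{i\ge0}\mathbb E[Q_i\ln Q_i].$$
The equality holds because, given the past, $\sigma_{i+1}$ is kept with probability $Q_i$.

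Apply the elementary inequality $Q\ln Q\ge Q\ln s+Q-s$ with $Q=Q_{\lfloor xN\rfloor}$ and $s=s(x)$. Take expectations and integrate over $x$. Since $p_n$ and $s$ both have integral $1$, the last sum is at least $N\int p_n\ln s$. Stirling's formula and $m=nN/k$ now give
$$\frac1N\ln|\mathcal T_n|\ \ge\ \ln\frac{en}k+\int_0^\infty p_n\ln s-o(1). \tag{8}$$

**Passing to the limit.** For $y>0$, let $x_y=\inf\{x:s(x)<e^{-y}\}$. Since $-\ln s$ is nonnegative and nondecreasing, every measurable $f\ge0$ satisfies
$$-\int_0^\infty f\ln s=\int_0^\infty\Bigl(\int_{x_y}^\infty f\Bigr)\mathrm dy. \tag{9}$$
By (7) and Lemmas 2 and 3, for each $x>0$,
$$\limsup_n\int_x^\infty p_n\ \le\ 1-r(x)\ =\ \int_x^\infty s.$$
Also by (7), the tails of $p_n$ are dominated by those of $f(x)=e^{1-x}$. For this $f$, the quantity (9) is finite, because $-\ln s(x)\le kx$. We may therefore apply the reverse Fatou lemma in (9), which gives
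$$\liminf_n\int_0^\infty p_n\ln s\ \ge\ \int_0^\infty s\ln s=\alpha_d.$$
Together with (8), this yields
$$\frac1N\ln|\mathcal T_n|\ge\ln\frac{n}{d+1}+1+\alpha_d-o(1),$$
which is the Theorem. ∎
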